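\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\vm}{\mathbf m}
\newcommand{\vh}{\mathbf h}
\newcommand{\vt}{\mathbf t}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=17pt

\title[Divisors of a sum of three squares]
{Divisors of a sum of three squares without the circle method}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of Zhao's asymptotic formula for
$$S_3(X)=\sum_{1\le m_1,m_2,m_3\le X}\tau(m_1^2+m_2^2+m_3^2).$$
The circle method and the Voronoi formula are replaced by the
identity $\tau(n)=\sum_{d\mid n}2n/(n+d^2)$. The argument yields
$$S_3(X)=C_1X^3\log X+C_2X^3+O(X^2\log^5X),$$
which is slightly sharper than the earlier estimate with
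$O(X^2\log^7X)$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\tau$ for the divisor function and put $e(z)=e^{2\pi iz}$. The
sum of $\tau(m^2+n^2)$ over $1\le m,n\le X$ was considered by Gafurov
\cite{Gafurov} and later by Yu \cite{Yu}, who evaluated it with an
error $O_\varepsilon(X^{3/2+\varepsilon})$. Its ternary analogue is
\begin{align}\label{e11}
S_3(X)=\sum_{1\le m_1,m_2,m_3\le X}\tau(m_1^2+m_2^2+m_3^2).
\end{align}
Calder\'on and de Velasco \cite{CV} found the leading term of
$S_3(X)$, of order $X^3\log X$. Guo and Zhai \cite{GZ} found the
second term, with an error $O_\varepsilon(X^{8/3+\varepsilon})$, and
Zhao \cite{Zhao} reduced the error to $O(X^2\log^7X)$. General
quadratic polynomials have since been treated by the circle method,
with weaker error terms; see Zhou \cite{Zhou} and Lapkova and Zhou
\cite{LZ}.

We keep the notation of \cite{Zhao} for the constants. With $\gamma$
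denoting Euler's constant and $S(q,a)=\sum_{x=1}^qe(ax^2/q)$, put
\begin{align*}
T(q)=\sum_{\substack{a=1\\(a,q)=1}}^qS(q,a)^3,\quad
\mathfrak S_1=\sum_{q=1}^\infty\frac{T(q)}{q^4},\quad
\mathfrak S_2=\sum_{q=1}^\infty\frac{T(q)}{q^4}(2\gamma-2\log q),
\end{align*}
and for $j=1,2$ put
\begin{align*}
\mathcal I_j=\int_{-\infty}^\infty\Big(\int_0^1e(x^2\beta)\,dx\Big)^3
\Big(\int_0^3(\log u)^{j-1}e(-u\beta)\,du\Big)d\beta.
\end{align*}

Our aim is a simple proof of Zhao's theorem, in the following
slightly stronger form.

\begin{thm}\label{theorem}
For real $X\ge3$, the sum \eqref{e11} satisfies
\begin{align*}
S_3(X)=\frac{8\zeta(3)}{5\zeta(4)}X^3\log X
+(\mathfrak S_1\mathcal I_2+\mathfrak S_2\mathcal I_1)X^3
+O(X^2\log^5X).
\end{align*}
\end{thm}

The arXiv version of \cite{Zhao} has $\zeta(5)$ in place of
$\zeta(4)$. This is a misprint: the leading coefficient is
$2\mathfrak S_1$, which we evaluate in Section 5, in agreement with
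\cite[Section 3]{Zhou}. As Zhao observed, the error term cannot be
$o(X^2\log X)$, because $S_3(X)$ is constant between consecutive
integers.

The proof in \cite{Zhao} combines Kloosterman's refinement of the
circle method, the Voronoi formula, estimates for Bessel transforms
and an expansion of the quadratic Weyl sum. We need none of these.
Pairing each divisor with its complement expresses $\tau(n)$ exactly
as a series of Ramanujan sums with an explicit weight. Each
derivative of this weight has constant sign, so partial summation
removes it at the cost of its maximum. What remains is the sum of a
periodic function over a box, and one estimate for it serves for all
moduli.

The ingredients have precedents. Lemma \ref{lemma21} is an elementary
variant of Young's approximate functional equation for the divisor
function \cite[Lemma 5.4]{Young}, which he introduced as an
alternative to the delta method of Duke, Friedlander and Iwaniec
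\cite{DFI}. The bounds in Lemma \ref{lemma31} are essentially special
cases of those in \cite[Section 3]{Zhao}; we prove them afresh.
Section 4 uses the completion method of P\'olya and Vinogradov and
the partial summation that underlies the Koksma--Hlawka inequality.
Our contribution is the choice of weight and the observation that
these tools suffice.

\vskip3mm

\section{Preliminaries}

From here on $X\ge3$, $L=\log X$ and $Q(\vx)=x_1^2+x_2^2+x_3^2$. The
vector $\vm$ always runs over integer points of $[1,X]^3$, the letter
$p$ denotes a prime, and implied constants are absolute. Let
\begin{align*}
c_q(n)=\sum_{\substack{a=1\\(a,q)=1}}^qe\Big(\frac{an}q\Big)
\qquad\text{and}\qquad
G(u)=\sum_{r=1}^\infty\frac{2u}{r(u+r^2)}\quad(u\ge0).
\end{align*}

\begin{lemma}\label{lemma21}
For every integer $n\ge1$,
\begin{align*}
\tau(n)=\sum_{q=1}^\infty\frac{c_q(n)}q\,G\Big(\frac n{q^2}\Big).
\end{align*}
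\end{lemma}

\begin{proof}
The values of $2n/(n+d^2)$ at $d$ and at $n/d$ add up to $2$. Also
$d^{-1}\sum_{q\mid d}c_q(n)=d^{-1}\sum_{a=1}^de(an/d)$ equals $1$ if
$d\mid n$ and $0$ otherwise. Writing $d=qr$, we get
\begin{align*}
\tau(n)=\sum_{d\mid n}\frac{2n}{n+d^2}
=\sum_{q=1}^\infty\frac{c_q(n)}q\sum_{r=1}^\infty
\frac{2n}{r(n+q^2r^2)}.
\end{align*}
The rearrangement is justified since the general term is at most
$2nq^{-2}r^{-3}$ in absolute value.
\end{proof}

\begin{lemma}\label{lemma22}
The function $G$ is smooth on $[0,\infty)$, and $(-1)^{k-1}G^{(k)}>0$
for every $k\ge1$. For all $u>0$,
\begin{align}\label{e21}
G(u)=\log u+2\gamma+O(u^{-1/2})
\end{align}
and
\begin{align}\label{e22}
0\le G(u)\ll\log(1+u).
\end{align}
\end{lemma}

\begin{proof}
The $r$th term of $G(u)$ equals $2/r-2r/(u+r^2)$. Differentiating
term by term gives the uniformly convergent series
\begin{align*}
G^{(k)}(u)=(-1)^{k-1}k!\sum_{r=1}^\infty\frac{2r}{(u+r^2)^{k+1}},
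\end{align*}
and the first assertion follows. The function $t\mapsto2t/(u+t^2)$
rises from $0$ to $u^{-1/2}$ and then decreases to $0$. Comparison
with its integral therefore gives
\begin{align*}
\sum_{r=1}^R\frac{2r}{u+r^2}=\log\Big(1+\frac{R^2}u\Big)+O(u^{-1/2}).
\end{align*}
We subtract this from $\sum_{r\le R}2/r=2\log R+2\gamma+o(1)$ and let
$R\to\infty$ to obtain \eqref{e21}. Finally, \eqref{e22} follows from
\eqref{e21} when $u\ge1$, and from $G(u)\le2\zeta(3)u$ when $u<1$.
\end{proof}

We apply Lemma \ref{lemma21} with $n=Q(\vm)$ and sum over $\vm$.
Since $|c_q(n)|\le q$ and $G(u)\ll u$, the terms with $q>X^3$
contribute $\ll X^5\sum_{q>X^3}q^{-2}\ll X^2$. Hence
\begin{align}\label{e23}
S_3(X)=\sum_{q\le X^3}W(q)+O(X^2),
\end{align}
where
\begin{align*}
W(q)=\frac1q\sum_{\vm}c_q(Q(\vm))\,G\Big(\frac{Q(\vm)}{q^2}\Big).
\end{align*}

\vskip3mm

\section{The properties of the complete sum}

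For $\vh\in\mathbb Z^3$ let
\begin{align*}
T(q;\vh)=\sum_{\vx\bmod q}c_q(Q(\vx))\,e\Big(\frac{\vh\cdot\vx}q\Big),
\qquad M(q)=\frac1{q^3}\max_{\vh}|T(q;\vh)|.
\end{align*}
Opening the Ramanujan sum shows that $T(q;\mathbf 0)=T(q)$.

\begin{lemma}\label{lemma31}
The functions $T(q)$ and $M(q)$ are multiplicative. Moreover,
\begin{align}\label{e31}
M(q)\le(2,q)^{3/2}q^{-1/2}\quad\text{for all }q,
\end{align}
and
\begin{align}\label{e32}
M(p)\le p^{-1}\quad\text{for }p>2.
\end{align}
\end{lemma}

\begin{proof}
Let $(q_1,q_2)=1$ and write $\vx=q_2\vy+q_1\vz$, with $\vy$ taken
modulo $q_1$ and $\vz$ modulo $q_2$. The sum $c_q(n)$ is
multiplicative in $q$, and is unchanged when $n$ is multiplied by a
unit modulo $q$. Thus
$c_{q_1q_2}(Q(\vx))=c_{q_1}(Q(\vy))c_{q_2}(Q(\vz))$, and so
$T(q_1q_2;\vh)=T(q_1;\vh)T(q_2;\vh)$. With the Chinese remainder
theorem, this proves the first assertion.

For $(a,q)=1$, squaring and shifting the variable gives
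\begin{align*}
\Big|\sum_{x\bmod q}e\Big(\frac{ax^2+hx}q\Big)\Big|^2
\le\sum_{y\bmod q}\Big|\sum_{x\bmod q}e\Big(\frac{2axy}q\Big)\Big|
=(2,q)\,q.
\end{align*}
As $T(q;\vh)$ is a sum of at most $q$ products of three such Gauss
sums, \eqref{e31} follows.

For $p>2$ the equation $Q=0$ defines a nonsingular projective conic
over $\mathbb F_p$. Such a conic has $p+1$ points, no three of them
collinear. In other words, the zeros of $Q$ in $\mathbb F_p^3$ form
$p+1$ lines through the origin, and no plane contains three of them.
Let $\nu$ be the number of these lines on which $\vh\cdot\vx$
vanishes identically. The sum of $e(\vh\cdot\vx/p)$ is $p$ over each
of these $\nu$ lines and $0$ over each of the others. The origin lies
on all $p+1$ lines, so the sum over the zeros of $Q$ is $p\nu-p$.
Since $c_p(n)$ is $p-1$ for $p\mid n$ and $-1$ otherwise,
\begin{align*}
T(p;\vh)=p^2(\nu-1)-\sum_{\vx\bmod p}e\Big(\frac{\vh\cdot\vx}p\Big).
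\end{align*}
If $\vh\equiv\mathbf 0$ modulo $p$, then $\nu=p+1$ and $T(p;\vh)=0$.
Otherwise $0\le\nu\le2$ and the last sum vanishes. This proves
\eqref{e32}.
\end{proof}

We use \eqref{e32} for odd primes and \eqref{e31} for all other prime
powers. Mertens' estimate then gives
\begin{align}\label{e33}
\sum_{q\le X^3}M(q)\le\prod_{p\le X^3}
\Big(1+\frac2p+O(p^{-3/2})\Big)\ll L^2.
\end{align}

\vskip3mm

\section{An approximation for $W(q)$}

In this section $q\le X^3$. We shall replace $c_q(Q(\vm))$ in $W(q)$
by its mean value, so we put
\begin{align*}
\Delta(\vm)=c_q(Q(\vm))-\frac{T(q)}{q^3}.
\end{align*}

\begin{lemma}\label{lemma41}
If $B$ is a product of three subintervals of $[1,X]$, then
\begin{align*}
\frac1q\sum_{\vm\in B}\Delta(\vm)\ll M(q)(X^2L+q^2L^3).
\end{align*}
\end{lemma}

\begin{proof}
By Fourier inversion modulo $q$,
\begin{align*}
\Delta(\vm)=\frac1{q^3}
\sum_{\substack{-q/2<h_1,h_2,h_3\le q/2\\ \vh\ne\mathbf 0}}
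T(q;\vh)\,e\Big(-\frac{\vh\cdot\vm}q\Big).
\end{align*}
The sum of $e(-hm/q)$ over the integers $m$ in a subinterval of
$[1,X]$ has modulus at most $X$ if $h=0$, and at most $q/|h|$ if
$0<|h|\le q/2$. With $\lambda=\sum_{0<|h|\le q/2}q/|h|\ll qL$, it
follows that
\begin{equation*}
\Big|\sum_{\vm\in B}\Delta(\vm)\Big|
\le M(q)\big((X+\lambda)^3-X^3\big)
\ll M(q)(X^2\lambda+\lambda^3).\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lemma42}
We have
\begin{align*}
W(q)=\frac{T(q)}{q^4}\sum_{\vm}G\Big(\frac{Q(\vm)}{q^2}\Big)
+O\big(M(q)X^2L^3\big).
\end{align*}
\end{lemma}

\begin{proof}
Put $F(\vx)=G(Q(\vx)/q^2)$ and $H=G(3X^2/q^2)$, so that
$0\le F\le H$ on $[0,X]^3$. For a nonempty set $J\subseteq\{1,2,3\}$,
differentiate $F$ once in each variable indexed by $J$ and set the
other variables equal to $0$. The resulting function on $[0,X]^J$ is
\begin{align*}
F_J(\vt)=G^{(|J|)}\Big(\frac1{q^2}\sum_{j\in J}t_j^2\Big)
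\prod_{j\in J}\frac{2t_j}{q^2}.
\end{align*}
It does not change sign, by Lemma \ref{lemma22}, and its integral is
an alternating sum of at most eight values of $F$. Therefore
\begin{align}\label{e41}
\int_{[0,X]^J}|F_J(\vt)|\,d\vt
=\Big|\int_{[0,X]^J}F_J(\vt)\,d\vt\Big|\le8H.
\end{align}
Since $F(\mathbf 0)=0$, applying $f(m)=f(0)+\int_0^mf'(t)\,dt$ in
each variable gives
\begin{align*}
F(\vm)=\sum_{J\ne\emptyset}\int_{\prod_{j\in J}[0,m_j]}F_J(\vt)\,d\vt.
\end{align*}
Consequently the error term in the lemma is
\begin{align*}
\frac1q\sum_{\vm}\Delta(\vm)F(\vm)
=\sum_{J\ne\emptyset}\int_{[0,X]^J}F_J(\vt)
\bigg(\frac1q\sum_{\substack{\vm\\ m_j\ge t_j\ (j\in J)}}
\Delta(\vm)\bigg)d\vt.
\end{align*}
By Lemma \ref{lemma41} and \eqref{e41}, this is
$\ll M(q)H(X^2L+q^2L^3)$. It remains to note that
$H\ll\min(L,X^2/q^2)$ by \eqref{e22}.
\end{proof}

\vskip3mm

\section{The proof of Theorem \ref{theorem}}

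Combining \eqref{e23}, Lemma \ref{lemma42} and \eqref{e33}, we obtain
\begin{align*}
S_3(X)=\sum_{\vm}\sum_{q\le X^3}\frac{T(q)}{q^4}
G\Big(\frac{Q(\vm)}{q^2}\Big)+O(X^2L^5).
\end{align*}
Write $n=Q(\vm)\le3X^2$. By \eqref{e21}, the inner sum equals
\begin{align*}
&\sum_{q\le X^3}\frac{T(q)}{q^4}(\log n+2\gamma-2\log q)
+O\Big(n^{-1/2}\sum_{q\le X^3}M(q)\Big)\\
&\qquad=\mathfrak S_1\log n+\mathfrak S_2+O(n^{-1/2}L^2).
\end{align*}
Here we used \eqref{e33} again, together with the bound
$T(q)/q^4\ll q^{-3/2}$ from \eqref{e31}. The latter shows that
$\mathfrak S_1$ and $\mathfrak S_2$ converge absolutely and that the
terms with $q>X^3$ contribute $O(X^{-3/2}L)$. Since
$\sum_{\vm}Q(\vm)^{-1/2}\le\sum_{\vm}(m_1m_2m_3)^{-1/3}\ll X^2$, we
arrive at
\begin{align*}
S_3(X)=\sum_{\vm}\big(\mathfrak S_1\log Q(\vm)+\mathfrak S_2\big)
+O(X^2L^5).
\end{align*}
Let $N=\lfloor X\rfloor$. By monotonicity, $\sum_{\vm}\log Q(\vm)$
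lies between the integrals of $\log Q$ over $[0,N]^3$ and over
$[1,N+1]^3$. Each of these differs by $O(X^2L)$ from the integral
over $[0,X]^3$. After rescaling, we conclude that
\begin{align}\label{e51}
S_3(X)=2\mathfrak S_1X^3\log X+(\mathfrak S_1K+\mathfrak S_2)X^3
+O(X^2L^5),
\end{align}
where $K=\int_{[0,1]^3}\log Q(\vx)\,d\vx$. This is the asymptotic
formula, and we have only to put its constants in the stated form.

First let $v(\beta)=\int_0^1e(x^2\beta)\,dx$. The Fresnel integrals
are bounded, so $v(\beta)\ll(1+|\beta|)^{-1/2}$ and $v^3$ is
integrable. Now $v^3$ is the Fourier transform of the distribution of
$Q(\vx)$, where $\vx$ is uniform in $[0,1]^3$. That distribution
therefore has the density
$\int_{-\infty}^\infty v(\beta)^3e(-u\beta)\,d\beta$, supported on
$0\le u\le3$. Fubini's theorem gives
$\mathcal I_j=\int_{[0,1]^3}(\log Q(\vx))^{j-1}d\vx$, that is,
\begin{align}\label{e52}
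\mathcal I_1=1,\qquad\mathcal I_2=K.
\end{align}

Next we recall the classical values of the Gauss sum (see
\cite[Chapter 7]{Hua}). Let $r\ge1$ and $p\nmid a$. For $p>2$, the
sum $S(p^r,a)$ equals $p^{r/2}$ if $r$ is even, and
$\big(\frac ap\big)S(p^r,1)$ if $r$ is odd. For $p=2$, it equals $0$
if $r=1$, equals $2^{r/2}(1+i^a)$ if $r$ is even, and equals
$2^{(r+1)/2}e(a/8)$ if $r\ge3$ is odd. Cubing and summing over $a$,
we find that $T(p^r)=0$ whenever $r$ is odd, while for $k\ge1$,
\begin{align*}
T(2^{2k})=-2^{5k},\qquad T(p^{2k})=(1-p^{-1})p^{5k}\quad(p>2).
\end{align*}
As $T(q)$ is multiplicative,
\begin{align}\label{e53}
\mathfrak S_1=\frac67\prod_{p>2}\frac{1-p^{-4}}{1-p^{-3}}
=\frac67\cdot\frac{14}{15}\cdot\frac{\zeta(3)}{\zeta(4)}
=\frac{4\zeta(3)}{5\zeta(4)}.
\end{align}
Inserting \eqref{e52} and \eqref{e53} into \eqref{e51} gives Theorem
\ref{theorem}.\qed

\vskip3mm

\begin{thebibliography}{99}

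\bibitem{CV} C. Calder\'on and M. J. de Velasco, \emph{On divisors of
a quadratic form}, Bol. Soc. Brasil. Mat. 31 (2000), 81--91.

\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, \emph{Bounds
for automorphic $L$-functions}, Invent. Math. 112 (1993), 1--8.

\bibitem{Gafurov} N. Gafurov, \emph{On the sum of the number of
divisors of a quadratic form}, Dokl. Akad. Nauk Tadzhik. 28 (1985),
371--375.

\bibitem{GZ} R. Guo and W. Zhai, \emph{Some problems about the
ternary quadratic form $m_1^2+m_2^2+m_3^2$}, Acta Arith. 156 (2012),
101--121.

\bibitem{Hua} L. K. Hua, \emph{Introduction to Number Theory},
Springer, Berlin, 1982.

\bibitem{LZ} K. Lapkova and N. H. Zhou, \emph{On the average sum of
the $k$-th divisor function over values of quadratic polynomials},
arXiv:1909.07723.

\bibitem{Young} M. P. Young, \emph{The fourth moment of Dirichlet
$L$-functions}, Ann. of Math. 173 (2011), 1--50.

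\bibitem{Yu} G. Yu, \emph{On the number of divisors of the quadratic
form $m^2+n^2$}, Canad. Math. Bull. 43 (2000), 239--256.

\bibitem{Zhao} L. Zhao, \emph{The sum of divisors of a quadratic
form}, Acta Arith. 163 (2014), 161--177; arXiv:1401.2310.

\bibitem{Zhou} N. H. Zhou, \emph{The explicit asymptotic formula of
divisor function on average over values of quadratic polynomial},
arXiv:1611.10186.

\end{thebibliography}

\end{document}
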